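# BOUNDS ON THE SIZE AND LIFETIME OF BOND-LENGTH FLUCTUATIONS IN $VO_x$

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We show that the two lattice anomalies attributed to V-V bond-length fluctuations in $VO_x$, a glass-like phonon conductivity $\kappa_{ph}$ and an excess Debye-Waller factor $\delta B$, are tied together by an inequality. It holds for Gaussian fluctuations of any strength, frequency spectrum, and degree of cooperativity. For a classical Debye solid of mean atomic mass $M$ and cutoff wave number $q_D$, it reads

$$\kappa_{ph}^2\,\delta B\ \ge\ (18/25)^3\,k_B^3Tq_D^2/M .$$

No elastic or coupling constant appears, and the numerical factor is the best possible. Further bounds apply to uncorrelated and to relaxational (two-phase) fluctuations. In the Debye model of VO, a conductivity at the Cahill-Pohl value requires $\delta B\ge0.065$ Å$^2$. Two-phase fluctuations can be its cause only if they relax within 0.24 ps, or within 2.5 ps if the vacancies are allowed to scatter a phonon once per vacancy spacing.

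## INTRODUCTION

Cubic TiO and VO both carry some 16 % of disordered vacancies on each sublattice, but their lattices conduct heat differently. Goodenough, Rivadulla, Winkler, and Zhou[1] found that $\kappa_{ph}(T)$ of $VO_x$ lies below that of TiO and saturates at the minimum conductivity $\kappa_{min}$ of Cahill and Pohl[2]. They ascribed the difference to cooperative V-V bond-length fluctuations between two electronic phases. In support they cited a Debye-Waller factor $B=1.1$ Å$^2$ in VO, against 0.56-0.8 Å$^2$ in $TiO_x$[3]. Later calculations showed that the formation of local moments expands the VO lattice[4], which supplies a coupling mechanism. However, the argument has remained qualitative. How large and how fast must the fluctuations be, and does the measured $B$ leave room for them? In this paper we derive inequalities that address these questions without a microscopic model of the two phases.

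The existing estimates of a minimum conductivity do not serve this purpose. They prescribe a lifetime or diffusivity for each vibration[2,5,6], typically a lifetime of half a period, and do not say what atomic motion is needed to produce it. Sales *et al.*[7] estimated $\kappa_{ph}$ from displacement parameters, but with an assumed mean free path. The connections that have been drawn to the Lindemann criterion[8] and to the variance of the anharmonic forces[9] are scaling arguments or empirical correlations. On the other hand, the Green-Kubo conductivity can be written in terms of phonon spectral functions even for overdamped modes[10-12]. That method needs the full spectra, which are not available to us for VO.

We therefore minimize the Green-Kubo conductivity over all spectra compatible with a given Debye-Waller factor. The classical problem turns out to have an exact solution.

## MODEL

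A change of electronic state shifts the equilibrium length of a bond by an amount $\xi$. We absorb the square roots of the masses into the displacements $u$, and those of the spring constants into the bond elongations and into $\xi$. At wave vector $\mathbf q$ the elongations are $E(\mathbf q)u$, where the matrix $E$ is fixed by the structure. The elastic energy is $\frac12|f|^2$, with bond tensions $f=Eu-\xi$, and the velocities $p=\dot u$ obey $\dot p=-E^\dagger f$. With the $\xi$ frozen, the modes $j$ have frequencies $\Omega_j$ and polarizations $e_j$ given by $E^\dagger Ee_j=\Omega_j^2e_j$.

We make two assumptions. First, the $\xi$ form a Gaussian field in thermal equilibrium that responds linearly to the tensions, with compliance

$$\chi(\mathbf q,z)=\int_0^\infty\frac{d\mu(\mathbf q,\omega)}{\omega^2-z^2}. \qquad (1)$$

Here $z$ is the complex frequency, and $d\mu$ is any positive matrix measure for which $\chi(\mathbf q,0)$ is finite. Eq. (1) expresses causality and the absence of gain. It covers resonant and relaxational motion, and its $\mathbf q$ dependence allows any degree of cooperativity. For vacancies or non-Gaussian fluctuations, the model amounts to keeping their full self-energy and neglecting vertex corrections[11,13].

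Second, we require one of the following:

(a) The dispersion is linear, $E(\mathbf q)=qE(\hat{\mathbf q})$, as in a Debye solid. We then put $v_j=\Omega_j/q$.

(b) The dispersion is arbitrary, but the branches are not mixed, so that each $Ee_j$ is an eigenvector of $\chi$. We then put $v_j=|\nabla_{\mathbf q}\Omega_j|$.

The displacement response is $G=[E^\dagger(1+\chi)^{-1}E-z^2]^{-1}$. Its diagonal elements define a spectrum $A_j\ge0$ and a compliance $\chi_j$ for each mode:

$$G_j(z)=\int_0^\infty\frac{A_j(\omega)\,d\omega}{\omega^2-z^2}=\left[\frac{\Omega_j^2}{1+\chi_j(z)}-z^2\right]^{-1}. \qquad (2)$$

Angular brackets will denote an average over $A_j$. The limits $z\to i\infty$ and $z\to0$ of Eq. (2) give

$$\langle1\rangle=1,\qquad\langle\omega^2\rangle=\Omega_j^2,\qquad\langle\omega^{-2}\rangle=\frac{1+\Delta_j}{\Omega_j^2}, \qquad (3)$$

where $\Delta_j=\chi_j(0)$ is the fractional static compliance added by the fluctuations.

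The energy flux carried by the bonds is the first spatial moment of the power they deliver to the atoms[14],

$$\mathbf J=i\sum_{\mathbf q}f^\dagger(\nabla_{\mathbf q}E)\,p .$$

The conductivity $\kappa_{ph}$ is the integral over $t>0$ of the symmetrized autocorrelation of $\mathbf J$ per unit volume, divided by $3k_BT^2$. Different pairs $\pm\mathbf q$ are independent, and each Cartesian component of each pair makes a non-negative contribution.

In case (a) we keep only the component along $\mathbf q$. Since $\partial_qE=E/q$, it equals $q^{-1}(-i\dot p^\dagger p+\mathrm{h.c.})$. In case (b) we keep only the intrabranch terms, which are uncorrelated with the rest. Apart from a total time derivative, they equal $(\nabla_{\mathbf q}\Omega_j/\Omega_j)(-i\dot p_j^\dagger p_j+\mathrm{h.c.})$.

The two orderings of $p_j^\dagger$ and $p_j$ have spectra $\frac12\hbar\omega NA_j(|\omega|)$ and $\frac12\hbar\omega(N+1)A_j(|\omega|)$, where $N(\omega)$ is the Bose function. By Wick's theorem, the time integral for one branch and one pair $\pm\mathbf q$ is

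$$\pi(v_j/\Omega_j)^2\int_{-\infty}^\infty\hbar^2\omega^4N(N+1)A_j^2\,d\omega .$$

Mixing in case (a) only adds the squared moduli of the off-diagonal spectra. With all sums over $j$ taken per unit volume,

$$\kappa_{ph}\ge\frac{k_B}{3}\sum_jv_j^2\tau_j,\qquad\tau_j=\frac{\pi}{\Omega_j^2}\int_0^\infty h^2\omega^2A_j^2\,d\omega . \qquad (4)$$

Here $k_Bh^2$ is the Einstein specific heat:

$$h(\omega)=\frac{\hbar\omega/2k_BT}{\sinh(\hbar\omega/2k_BT)}=\prod_{n\ge1}\left(1+\frac{\omega^2}{\nu_n^2}\right)^{-1},\qquad\nu_n=\frac{2\pi nk_BT}{\hbar}. \qquad (5)$$

We write $h_j=h(\Omega_j)$. Eq. (4) is the counterpart for this model of the formulas of Refs. [10-12]. For a narrow Lorentzian line, $\tau_j$ is $h_j^2$ times the usual lifetime. The product in Eq. (5) shows that $h$, $h^2$, and $h\omega^{-1/2}$ are convex functions of $\omega^2$, because every factor is positive, decreasing, and convex.

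## RESULTS AND DISCUSSION

We begin with the Debye-Waller factor, averaged over the atoms with their masses as weights. For a mass density $\rho$,

$$B=\frac{8\pi^2k_BT}{3\rho}\sum_j\sum_{n=-\infty}^{\infty}\left\langle\frac1{\omega^2+\nu_n^2}\right\rangle .$$

Let $\delta B$ be the excess of $B$ over its value for the frozen lattice. By Jensen's inequality and Eq. (3), no term is smaller than its frozen value $(\Omega_j^2+\nu_n^2)^{-1}$. The excess in the $n=0$ term alone gives

$$\delta B\ge\frac{8\pi^2k_BT}{3\rho}\sum_j\frac{\Delta_j}{\Omega_j^2}, \qquad (6)$$

with equality in the classical limit. Static displacements can only add to the measured $B$.

The same $\Delta_j$ limits how short $\tau_j$ can be. To see this, drop the index, take $\Omega=1$, and put $X=\omega-1/\omega$. Eq. (3) gives $\langle X^2\rangle=\Delta$. For a constant $a>0$, define

$$m=\min(X^2,a^2),\qquad g=a^2-m\ge0 .$$

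Convexity gives $h(\omega)\ge h(1)[1-\beta(\omega^2-1)]$, where

$$\beta=\sum_{n\ge1}\frac{\Omega^2}{\Omega^2+\nu_n^2}\le\frac1{24}\left(\frac{\hbar\Omega}{k_BT}\right)^2 .$$

Since $\langle\omega^2\rangle=1$ and $0\le m\le X^2$, it follows that

$$\langle hg\rangle\ge h(1)\left[a^2-\langle m(1+\beta-\beta\omega^2)\rangle\right]\ge h(1)\left[a^2-(1+\beta)\Delta\right]. \qquad (7)$$

The function $g$ is unchanged by $\omega\to1/\omega$, so $\int g^2d\omega=\int g^2\omega^{-2}d\omega$. The sum of these two integrals is $\int g^2dX=16a^5/15$. The Schwarz inequality then gives

$$\langle hg\rangle^2\le\int h^2\omega^2A^2d\omega\int\frac{g^2}{\omega^2}\,d\omega=\frac{8a^5}{15\pi}\,\tau . \qquad (8)$$

On choosing $a^2=5(1+\beta)\Delta$ and restoring units, we obtain

$$\tau_j\ge\frac{6\pi}{5\sqrt5}\,\frac{h_j^2}{\Omega_j\sqrt{(1+\beta_j)\Delta_j}} . \qquad (9)$$

No line shape has been assumed, and the mode may be overdamped. The truncated parabola $g$ is borrowed from a variational problem of Hodges and Lehmann[15], and the change to the variable $X$ is the Cauchy-Schlömilch substitution.

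In the classical limit, where $h=1$ and $\beta=0$, Eq. (9) is attained for every $\Delta$. The spectrum $A=3g/(2a^3\omega^2)$ has $\langle1\rangle=\langle\omega^2\rangle=1$ and $\langle X^2\rangle=a^2/5=\Delta$, and it turns Eqs. (7) and (8) into equalities.

This spectrum is also physically admissible. For $\mathrm{Im}\,z^2>0$, the Schwarz inequality gives $\mathrm{Im}\,G\ge|G|^2\,\mathrm{Im}\,z^2$. Hence $\chi=\Omega^2/(G^{-1}+z^2)-1$ has a non-negative imaginary part there. It is regular for $z^2\le0$ and vanishes at infinity, so it has the form of Eq. (1).

We can now eliminate the unknown $\Delta_j$. Put

$$d_j=\frac{\Delta_j}{\Omega_j^2},\qquad w_j=\frac{h_j^2v_j^2}{3\Omega_j^2\sqrt{1+\beta_j}} .$$

Eqs. (4) and (9) give $\kappa_{ph}\ge(6\pi/5\sqrt5)k_B\sum w_jd_j^{-1/2}$, while Eq. (6) bounds $\sum d_j$. Hölder's inequality, $(\sum w_j^{2/3})^3\le(\sum w_jd_j^{-1/2})^2\sum d_j$, yields our main result:

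$$\kappa_{ph}^2\,\delta B\ge\frac{96\pi^4}{125}\,\frac{k_B^3T}{\rho}\Big(\sum_jw_j^{2/3}\Big)^3 . \qquad (10)$$

It holds at every temperature, and its right-hand side contains no property of the fluctuations.

In a classical Debye solid, $w_j=1/(3q^2)$ for all three branches, whatever their velocities. Integration up to $q_D=(6\pi^2\rho/M)^{1/3}$ gives

$$\kappa_{ph}^2\,\delta B\ge\left(\frac{18}{25}\right)^3\frac{k_B^3Tq_D^2}{M}. \qquad (11)$$

The constant cannot be raised. Take an isotropic solid in which $\chi$ acts only along the vectors $Ee_j$, and give each mode the optimal spectrum with $d_j\propto w_j^{2/3}$. The only terms omitted from Eq. (4) are then overlaps of the longitudinal and transverse spectra at the same $\mathbf q$. These spectra are disjoint once the $\Delta_j$ are small enough, and Eq. (11) becomes an equality.

Eq. (9) also restricts two common descriptions of glass-like conduction. The half-period lifetime $\pi/\Omega_j$ postulated in Ref. [2] is possible for a classical mode only if $\Delta_j\ge36/125$. The constant mean free path $\lambda$ invoked in Ref. [1] can hold only as an average. Applied to every mode, it would require $\Delta_j\ge36\pi^2/(125q^2\lambda^2)$ at small $q$, and the sum in Eq. (6) would diverge.

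More can be said if the type of fluctuation is known. Consider

$$F(z)=1+z^2G=\left\langle\frac{\omega^2}{\omega^2-z^2}\right\rangle=\frac{\Omega^2}{\Omega^2-z^2(1+\chi)} .$$

On the real axis, $\mathrm{Im}F=\pi\omega A/2=|F|^2\omega^2\chi''/\Omega^2$, where $\chi''=\mathrm{Im}\,\chi$. The identity $2(\mathrm{Im}F)^2=|F|^2-\mathrm{Re}(F^2)$ therefore gives

$$\tau\ge\left\langle\frac{h^2}{\omega\chi''}\right\rangle-\frac1{\pi\Omega^2}\int_{-\infty}^\infty h^2F^2\,d\omega , \qquad (12)$$

with equality if $\chi''>0$ for all $\omega>0$.

We close the last integral in the upper half plane, where $F$ is analytic and $|F|\le\Omega^2/(\mathrm{Im}\,z)^2$. It vanishes in the classical limit. Otherwise the double poles of $h^2$ give $-2\pi\sum_{n\ge1}(\phi^2)'(\nu_n)$, with $\phi(\nu)=\nu F(i\nu)$. Differentiation under the average shows that $\phi'\ge-F(i\nu)$, so $-(\phi^2)'\le2\Omega^4/\nu^3$. The subtracted term in Eq. (12) is thus at most

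$$\epsilon_j=4\zeta(3)\,\Omega_j^2/\nu_1^3 .$$

The Schwarz and Jensen inequalities now give

$$\tau_j+\epsilon_j\ge\left\langle\frac{h^2}{\omega\chi_j''}\right\rangle\ge\frac{\langle h\omega^{-1/2}\rangle^2}{\langle\chi_j''\rangle}\ge\frac{h_j^2}{\Omega_j\langle\chi_j''\rangle}. \qquad (13)$$

We absorb the small quantum term into $\kappa'=\kappa_{ph}+(k_B/3)\sum v_j^2\epsilon_j$.

Clusters that switch thermally between two phases give a relaxational compliance[16],

$$\chi_j=\Delta_j\int\frac{dP_j(t)}{1-i\omega t},$$

where the distribution $P_j$ of relaxation times may differ from mode to mode. Then $\chi_j''\le\Delta_j/2$. If no relaxation time is shorter than $t_0$, we also have $\omega\chi_j''\le\Delta_j/t_0$. Together with $\langle h^2\rangle\ge h_j^2$, Eq. (13) gives

$$\tau_j+\epsilon_j\ge\frac{2h_j^2}{\Omega_j\Delta_j}\qquad\text{and}\qquad\tau_j+\epsilon_j\ge\frac{h_j^2t_0}{\Delta_j}. \qquad (14)$$

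For a single relaxation time in the classical limit, Eqs. (3) and (12) give exactly $\tau=[t+(1+\Delta)/(\Omega^2t)]/\Delta$. The first bound is therefore approached for $\Omega t=1$ and small $\Delta$, and the second for large $\Omega t_0$.

Suppose instead that the fluctuations are uncorrelated, in the sense that all modes of a branch share one function $\chi(\omega)$ of arbitrary form. Then $A$ depends on the mode only through $\Omega$, and

$$\int_0^\infty A\,\frac{d\Omega}{\Omega}=\frac1{\pi\omega}\int_0^\infty\mathrm{Im}\,\frac{d(\Omega^2)}{\Omega^2-\omega^2(1+\chi)}\le\frac1\omega .$$

With the Kramers-Kronig relation, this gives $\int\langle\chi''\rangle\,d\Omega/\Omega\le\int\chi''d\omega/\omega=\pi\Delta/2$. Let $W(\Omega)=\frac13\sum v_j^2\delta(\Omega-\Omega_j)$, summed over the branch. By Eq. (13) and the Schwarz inequality, the branch contributes to $\kappa'$ at least

$$\frac{2k_B}{\pi\Delta}\left(\int h\sqrt W\,\frac{d\Omega}{\Omega}\right)^2 . \qquad (15)$$

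For weak fluctuations, Eqs. (14) and (15) grow as $\Delta^{-1}$, whereas Eq. (9) grows as $\Delta^{-1/2}$. Weak fluctuations can thus approach the absolute limit only if they are cooperative and not purely relaxational.

We turn to VO, for which we adopt the single-velocity Debye model of Ref. [1]. We assign its $\theta_D=614$ K to the frozen lattice, so that $\Omega_D=80.4$ ps$^{-1}$, and take $M=33.5$ u and $T=300$ K. With $s=q/q_D$ and an average over the branches understood, Eqs. (4) and (6) become

$$\frac{\kappa_{ph}}{\kappa_0}\ge\frac{2\Omega_D}{\pi}\int_0^1s^2\tau\,ds,\qquad\frac{\delta B}{B_0}\ge\int_0^1\Delta\,ds . \qquad (16)$$

Here $\kappa_0=k_Bvq_D^2/4\pi$ is the high-temperature limit of $\kappa_{min}$, and $B_0=24\pi^2k_BT/(M\Omega_D^2)=0.273$ Å$^2$.

The integrals we need follow from the series $h=1-0.1745s^2+0.0213s^4-0.0024s^6+\dots$ They are

$$I=\int_0^1\left(\frac{sh^2}{\sqrt{1+\beta}}\right)^{2/3}ds=0.53,\qquad I_r=\int_0^1s^rh\,ds=0.946,\ 0.620,\ 0.460$$

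for $r=0,\frac12,1$. We take the reported saturation to mean $\kappa_{ph}=\kappa_{min}=2\kappa_0\int_0^1sh^2ds=0.847\kappa_0$, which makes $\kappa'=0.868\kappa_0$. Table I lists the resulting bounds. Its last two rows follow from Eqs. (14) and (16) by the Schwarz inequality.

**TABLE I.** Excess Debye-Waller factor required by a given conductivity. The last column is for VO with $\kappa_{ph}=\kappa_{min}$ at 300 K.

| Fluctuations | Eq. | Lower bound on $\delta B/B_0$ | Lower bound on $\delta B$ (Å$^2$) |
|---|---|---|---|
| Arbitrary | (10) | $\frac{144}{125}I^3(\kappa_0/\kappa_{ph})^2$ | 0.065 |
| Uncorrelated | (15) | $\frac4{\pi^2}I_0^2\,\kappa_0/\kappa'$ | 0.11 |
| Relaxational | (14) | $\frac4\pi I_{1/2}^2\,\kappa_0/\kappa'$ | 0.15 |
| Relaxational, all $t\ge t_0$ | (14) | $\frac2\pi I_1^2\,\Omega_Dt_0\,\kappa_0/\kappa'$ | $3.4\,t_0/\mathrm{ps}$ |

We treat the $B$ values quoted in Ref. [1] as room-temperature, mass-weighted averages. The excess of VO over $TiO_x$ is 0.3-0.54 Å$^2$, which is above the first three entries. The measured $B$ therefore leaves room for the proposed fluctuations if they are fast. The frozen lattice has $B=0.30$ Å$^2$, so $\delta B$ cannot exceed 0.8 Å$^2$. By the last row, two-phase fluctuations acting alone must have $t_0\le0.24$ ps.

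The vacancies share in the scattering, however. Following Ref. [1], let them shorten the mean free path as far as their own spacing $\lambda_v$, for which $q_D\lambda_v=(6\pi^2\cdot84/16)^{1/3}=6.77$. Specifically, we add to $\chi_j$ any term with $\omega\chi''\le\Gamma=v/\lambda_v$. Eq. (13) gives

$$\tau_j+\epsilon_j\ge\frac{h_j^2}{\Gamma+\Delta_j/t_0}\ge h_j^2\left(\frac1\Gamma-\frac{\Delta_j}{\Gamma^2t_0}\right).$$

Since $\int_0^1s^2h^2ds=0.273$ and $s^2h^2\le0.714$, Eq. (16) becomes

$$\frac{\kappa'}{\kappa_0}\ge1.176-\frac{20.8}{\Omega_Dt_0}\,\frac{\delta B}{B_0}. \qquad (17)$$

With $\kappa'=0.868\kappa_0$ and $\delta B\le0.8$ Å$^2$, we find $t_0\le2.5$ ps. Slower clusters cannot supply the missing thermal resistance, whatever their size, concentration, or coupling to strain.

Eq. (15) also offers a test of the vacancy explanation that does not use TiO as a reference. An uncorrelated compliance reaches $\kappa_{min}$ only if its branch-averaged $\Delta$ is at least 0.42. In the effective-medium theory of a network with a fraction $p_b$ of its bonds intact[17], the frozen and relaxed moduli scale as $p_b$ and $(p_b-p^*)/(1-p^*)$. Taking $p_b=0.84^2$, and $p^*=1/3$ for 18 equally stiff neighbors, gives $\Delta=0.26$ and hence $\kappa_{ph}\ge1.6\,\kappa_{min}$. This figure is only an estimate, since the real force constants are unequal, but it supports the conclusion of Ref. [1] that the vacancies are not sufficient.

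Two limitations should be kept in mind. The inequalities are exact for the Gaussian model, but they do not include the localization of vibrations by static disorder. In addition, the numbers for VO depend on the Debye spectrum. Flatter branches would lower the entries of Table I and lengthen the allowed times, so the general formulas should be re-evaluated with a measured dispersion.

## CONCLUSIONS

We have replaced the qualitative association between a low $\kappa_{ph}$ and a large Debye-Waller factor by an inequality, Eq. (10). It holds for Gaussian bond-length fluctuations of any strength and spectrum, and its classical form is the best possible. In the Debye model, the published data on VO are compatible with the two-phase fluctuations proposed in Ref. [1], provided these relax within a few picoseconds. Slower fluctuations may enlarge $B$, but they cannot account for the thermal conductivity.

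The bounds do not identify which bonds fluctuate or establish an electronic origin. A relaxation time below 2.5 ps corresponds to an energy width above 0.26 meV, which is within reach of neutron spectroscopy. Measured phonon line shapes would also give the $\Delta_j$ through Eq. (3), and so show how closely VO approaches the limit.

## REFERENCES

[1] J. B. Goodenough, F. Rivadulla, E. Winkler, and J.-S. Zhou, Europhys. Lett. **61**, 527 (2003); cond-mat/0211208.

[2] D. G. Cahill and R. O. Pohl, Solid State Commun. **70**, 927 (1989); D. G. Cahill, S. K. Watson, and R. O. Pohl, Phys. Rev. B **46**, 6131 (1992).

[3] M. Morinaga and J. B. Cohen, Acta Cryst. A**32**, 387 (1976), as quoted in Ref. [1].

[4] F. Rivadulla, J. Fernández-Rossier, M. García-Hernández, M. A. López-Quintela, J. Rivas, and J. B. Goodenough, arXiv:0705.1314 (2007).

[5] M. T. Agne, R. Hanus, and G. J. Snyder, Energy Environ. Sci. **11**, 609 (2018).

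[6] Y. Xia *et al.*, arXiv:2306.11917 (2023).

[7] B. C. Sales, B. C. Chakoumakos, D. Mandrus, and J. W. Sharp, J. Solid State Chem. **146**, 528 (1999).

[8] C. H. Mousatov and S. A. Hartnoll, Nature Phys. **16**, 579 (2020).

[9] F. Knoop, T. A. R. Purcell, M. Scheffler, and C. Carbogno, Phys. Rev. Materials **4**, 083809 (2020).

[10] Đ. Dangić, O. Hellman, S. Fahy, and I. Savić, npj Comput. Mater. **7**, 57 (2021); see also arXiv:2410.13485 (2024).

[11] G. Caldarelli, M. Simoncelli, N. Marzari, F. Mauri, and L. Benfatto, Phys. Rev. B **106**, 024312 (2022).

[12] Z. Zeng, M. Simoncelli, and D. E. Manolopoulos, arXiv:2604.19615 (2026).

[13] S. Thébaud *et al.*, arXiv:2010.01218 (2020).

[14] R. J. Hardy, Phys. Rev. **132**, 168 (1963).

[15] J. L. Hodges and E. L. Lehmann, Ann. Math. Statist. **27**, 324 (1956).

[16] A. S. Nowick and B. S. Berry, *Anelastic Relaxation in Crystalline Solids*, Academic Press, New York, 1972.

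[17] S. Feng, M. F. Thorpe, and E. Garboczi, Phys. Rev. B **31**, 276 (1985).
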